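# How Many Voters Does It Take? Realizing Pairwise Margins with Few Rankings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord showed that every table of pairwise majority margins whose entries have equal parity is produced by some electorate. The number of voters needed appears to have been known only for bounded margins, by the work of Stearns and of Erdős and Moser. This paper determines it, up to an absolute constant, for all margins. With $n$ alternatives and margins at most $W$, the worst case requires
$$\Theta\!\left(\frac{n\log(W+1)}{\log n}+W\sqrt n\right)$$
voters. I also show that every individual table can be realized by at most $(1+\varepsilon)$ times its fractional number of voters plus $O(n/\varepsilon)$. As a consequence, pairwise frequencies that lie a fixed proportion inside the linear ordering polytope are the exact tallies of $N$ rankings once $N$ is a large enough multiple of $n$. This fails when $N$ is a small multiple of $n$.

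## 1 Introduction

Elections are often summarized by their pairwise margins: for each two alternatives, the number of voters who prefer the first minus the number who prefer the second. Rules such as Kemeny's, Schulze's and ranked pairs use nothing else. McGarvey (1953) showed that the signs of these margins can be arbitrary. Debord (1987) showed that their values can be arbitrary too, provided they all have the same parity. Debord's construction, however, spends two voters on each increment of each margin. For $n$ alternatives and margins up to $W$, it may use on the order of $n^2W$ voters. How many are actually needed?

There are two reasons why a small electorate may fail. The first is *convexity*. A hundred voters cannot prefer $A$ to $B$, $B$ to $C$, and $C$ to $A$ by 70 to 30 each, because every ranking disagrees with at least one of these comparisons. This obstacle would remain even if voters could be divided into fractions. The second is *information*. A ranking carries about $n\log n$ bits, while the table has $\binom n2$ entries that must be matched exactly.

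The main contribution of this paper is to show that these two obstacles determine the worst case up to a constant factor (Theorem 1). Information is the binding constraint when $W$ is below $\sqrt n$, and convexity is binding above it. In particular, $O(n)$ voters can produce any table with margins up to $\sqrt n$. The second result compares each table with its own convex relaxation (Theorem 2). If a table needs a total mass $k$ of fractional voters, then $k+O(\sqrt{nk}+n)$ whole voters realize it exactly.

The main difficulty arises at $W\approx\sqrt n$, where both constraints bind. Sampling $O(n)$ voters from a fractional solution leaves errors of order $\sqrt n$, as large as the target itself. To remove them, I let the same voters work at many scales. The coarse position of an alternative in a ranking produces the large part of its margins. Successively finer adjustments of that position then cancel the errors left by the coarser ones.

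**Related Literature.** Stearns (1959) proved by counting that some majority relations need $\Omega(n/\log n)$ voters, and Erdős and Moser (1964) proved a matching upper bound. Applying their construction once for each level of the margins gives $O(Wn/\log n)$ voters, the best general bound I have found. At $W=\sqrt n$, Theorem 1 improves it from $O(n^{3/2}/\log n)$ to $O(n)$. Bachmeier et al. (2019) study the minimum number of voters for weighted and unweighted digraphs under the name *majority dimension*. Chindelevitch and Harutyunyan (2026) study three and five voters.

The fractional problem is membership in the linear ordering polytope, which describes binary random utility (Fishburn, 1992). Alon (2002) showed that, with arbitrarily many voters, every tournament can be realized with relative margins $c/\sqrt n$, and that this order is optimal. This corresponds to the term $W\sqrt n$ below.

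The proofs use several existing ideas. Cancelling unwanted comparisons with a reversed voter is due to McGarvey, and doing so for many blocks at once is due to Erdős and Moser. Sharing short patterns among many rows goes back to Lupanov (1956). Small margins are encoded with bounded coefficients in a redundant basis (Kashin, 1977), followed by the rounding theorem of Spencer (1985). The $\ell_4$ norm enters as in the dual of Littlewood's (1930) $4/3$ inequality, and combining Khintchine's inequality with duality is also the basis of Alon's theorem. To my knowledge, the refinement across scales in Lemma 3 is new.

Section 2 defines the problem and presents the worst-case bound. Section 3 gives the rounding theorem, Section 4 gives applications, and Section 5 concludes. Proofs are in the Appendix.

## 2 Margins and the Number of Voters

### 2.1 Whole and Fractional Voters

Let $[n]$, with $n\ge2$, be the set of alternatives. A ranking $\sigma$ has an antisymmetric sign matrix $S^\sigma$, where $S^\sigma_{ij}=1$ if $i$ is above $j$. A *margin matrix* is an antisymmetric integer matrix whose off-diagonal entries all have the same parity.

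**Definition 1 (Number of Voters).** For a margin matrix $M$:

(i) $v(M)$ is the least $N$ such that $M=S^{\sigma_1}+\dots+S^{\sigma_N}$ for some rankings.

(ii) $v^*(M)$ is the least $\sum_\sigma\lambda_\sigma$ such that $M=\sum_\sigma\lambda_\sigma S^\sigma$ with real $\lambda_\sigma\ge0$.

For an integer $W\ge1$, let $v(n,W)$ be the maximum of $v(M)$ over $n\times n$ margin matrices with all $|M_{ij}|\le W$.

**Remark 1.** Reversing $\sigma$ negates $S^\sigma$. Hence $v^*$ is a norm on real antisymmetric matrices, and its unit ball is the convex hull of the $S^\sigma$. Moreover, two opposite voters can be added to any electorate without changing its margins.

Throughout, $C$ and $c$ are positive absolute constants that may change between occurrences, and logarithms are natural unless a base is shown. Matrix norms are entrywise: $\|X\|_\infty=\max|X_{ab}|$ and $\|X\|_4=(\sum X_{ab}^4)^{1/4}$.

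### 2.2 The Worst Case

**Theorem 1 (Voters Needed for Prescribed Margins).** *For all $n\ge2$ and $W\ge1$,*
$$c\left(\frac{n\log(W+1)}{\log n}+W\sqrt n\right)\le v(n,W)\le C\left(\frac{n\log(W+1)}{\log n}+W\sqrt n\right).$$

The lower bound combines the two known obstacles. The upper bound reduces to a problem about decomposing matrices.

**Definition 2 (Chain Matrices).** A *chain matrix* is a $0/1$ matrix whose rows, viewed as sets of columns, are nested. For an integer matrix $X$, let $\operatorname{ch}(X)$ be the least number of terms in a representation $X=\sum_r\pm F_r$ with each $F_r$ a chain matrix.

The function $\operatorname{ch}$ is subadditive, is invariant under transposition, and does not increase when passing to a submatrix.

**Example 1.** The two rankings
$$a_1\succ b_1\succ a_2\succ b_2\qquad\text{and}\qquad a_2\succ a_1\succ b_2\succ b_1$$
produce the margins $2\begin{pmatrix}1&1\\0&1\end{pmatrix}$ on $\{a_1,a_2\}\times\{b_1,b_2\}$, and tie the other two pairs.

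**Lemma 1 (Two Voters per Chain).** *Let $A_1,B_1,\dots,A_q,B_q$ be disjoint sets of alternatives. For each $h$, let $X_h$ be an integer $A_h\times B_h$ matrix with $\operatorname{ch}(X_h)\le t$. Then $2t$ voters produce the margins $2X_h$ on every $A_h\times B_h$ and tie all other pairs.*

The construction has two steps.

***Step 1: Small entries.*** Halving the entries of an $m\times m$ matrix removes about $m^2$ bits, and a chain matrix carries about $m\log m$ bits. The next lemma attains the resulting rate.

**Lemma 2 (Halving).** *Let $m$ be sufficiently large and $1\le a\le m^{2/5}$. Every integer $m\times m$ matrix $X$ with $\|X\|_\infty\le a$ can be written as $X=Y+X'$, with $Y$ integer,*
$$\operatorname{ch}(Y)\le Cm/\log m\qquad\text{and}\qquad\|X'\|_\infty\le a/2 .$$

***Step 2: Large entries.*** A sum of $t$ random sign matrices has fluctuations of order $\sqrt t$. The next lemma makes the error smaller than this by a power of $m$.

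**Lemma 3 (Refinement Across Scales).** *Let $m$ be sufficiently large, let $X$ be an integer $m\times m$ matrix, and let $t\ge10^6(m+\|X\|_4)$ be an integer. Then $X=Y+X'$, with $Y$ integer,*
$$\operatorname{ch}(Y)\le6t\qquad\text{and}\qquad\|X'\|_\infty\le15\sqrt{t\,m^{-1/4}\log m}.$$

Each row of a chain matrix is a cut in a common ordering of the columns. The proof locates this cut by a search through nested cells. At each level, it chooses the direction of the search so that the expected change cancels the current error. What remains is fresh noise from a smaller cell, which the next level cancels in turn.

Together, the two steps give the following bounds.

**Proposition 1 (Decomposition into Chains).** *Let $X$ be an integer $m\times m$ matrix.*

*(i) If $m\ge2$, $1\le W\le m^{2/5}$ and $\|X\|_\infty\le W$, then $\operatorname{ch}(X)\le Cm\log(W+1)/\log m$.*

*(ii) In all cases, $\operatorname{ch}(X)\le C(\|X\|_4+m)$.*

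**Proposition 2 (An $\ell_4$ Bound).** *Every $n\times n$ margin matrix satisfies $v(M)\le C(\|M\|_4+n)$.*

## 3 Rounding the Convex Relaxation

Theorem 1 concerns the hardest table with a given bound on its entries. A particular table may be much easier, as when a large electorate is nearly unanimous. Proposition 2 gives a bound that adapts to the table.

**Theorem 2 (Rounding).** *Every $n\times n$ margin matrix satisfies*
$$v^*(M)\le v(M)\le v^*(M)+C\left(\sqrt{n\,v^*(M)}+n\right).$$
*In particular, $v(M)\le(1+\varepsilon)v^*(M)+Cn/\varepsilon$ for every $\varepsilon\in(0,1]$.*

The proof samples voters from a fractional solution and corrects the sampling error exactly. Since the error is measured in $\ell_4$ rather than $\ell_\infty$, no logarithmic factor is lost.

## 4 Applications

### 4.1 Random Utility with Finitely Many Subjects

Let $\rho_{ij}=1-\rho_{ji}$ be the share of subjects who prefer $i$ to $j$. Call $\rho$ *rationalizable* if it arises from a probability distribution over rankings. Suppose there are $N$ subjects and all $N\rho_{ij}$ are integers. When can $\rho$ be attributed to exactly one ranking per subject?

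**Corollary 1 (A Linear Sample Size).**

*(i) Let $\varepsilon\in(0,1)$ and $N\ge Cn/\varepsilon^2$. Suppose that all $N\rho_{ij}$ are integers and $\rho_{ij}=(1-\varepsilon)\rho'_{ij}+\varepsilon/2$ for a rationalizable $\rho'$. Then $\rho$ is the exact tally of $N$ rankings.*

*(ii) For large $n$ and $n^{3/4}\le N\le n/10$, this conclusion fails for some such $\rho$ with $\varepsilon=1/2$.*

Carathéodory's theorem represents a rationalizable $\rho$ using up to $\binom n2+1$ rankings with real weights. Part (i) gives an exact representation with equal weights as soon as $N$ is linear in $n$.

### 4.2 Large Majorities

Let $\kappa_n$ be the maximum of $v^*(M)$ over real antisymmetric matrices with $\|M\|_\infty\le1$. It has order $\sqrt n$.

**Corollary 2 (Large Margins).**

*(i) If $W/\sqrt n\to\infty$, then $v(n,W)=(1+o(1))\,\kappa_nW$.*

*(ii) Every oriented graph on $n$ vertices is realized by $O(n)$ voters, with margin exactly $2\lceil\sqrt n\rceil$ on every arc and a tie on every other pair.*

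Part (ii) attains Alon's optimal relative margin $c/\sqrt n$ with a linear number of voters. Sampling from his realization, with a union bound over pairs, gives $O(n\log n)$ voters and does not control the margins exactly.

## 5 Conclusion

This paper determines the order of the number of voters in Debord's theorem for every number of alternatives and every bound on the margins. It also shows that the convex relaxation is asymptotically exact for each table whose fractional number of voters is much larger than $n$. Two questions remain open.

**Leading constants.** For $W=n^\gamma$ with $0<\gamma<1/2$, counting gives $v(n,W)\ge(\gamma/2-o(1))n$. Theorem 1 does not decide whether this constant is correct.

**The additive gap.** Corollary 1(ii) yields tables with $v(M)-v^*(M)\ge cn$. It is not known to me whether the term $\sqrt{n\,v^*(M)}$ in Theorem 2 can be removed.

## A Appendix

Besides standard probability inequalities, the proofs use two published results.

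**Fact A** (Spencer, 1985; Lovász, Spencer and Vesztergombi, 1986). There is an absolute constant $C_1\ge1$ with the following property. For every $u\times N$ matrix $H$ with entries in $[-1,1]$ and every $\theta\in\mathbb R^N$, some $z\in\mathbb Z^N$ satisfies $\|z-\theta\|_\infty\le1$ and $\|H(z-\theta)\|_\infty\le C_1\sqrt u$.

**Fact B** (Fernandez de la Vega, 1983). For every $n$ there is an antisymmetric matrix $T$ with off-diagonal entries $\pm1$ such that $\sum_{i<j}T_{ij}S^\sigma_{ij}\le Cn^{3/2}$ for all rankings $\sigma$.

I also use the following bounds. Let $\Sigma$ be a sum of at most $D$ independent variables in $[-1,1]$, where $D\ge1$. Expanding the fourth power and applying Hoeffding's inequality give
$$\mathbb E(\Sigma-\mathbb E\Sigma)^4\le3D^2+4D\le7D^2,\qquad \Pr\big[|\Sigma-\mathbb E\Sigma|>\lambda\big]\le2e^{-\lambda^2/(2D)}.\tag{1}$$

### A.1 Proof of Lemma 1

The zero matrix is a chain matrix, so it suffices to treat $t=1$, with $X_h=\pm F_h$. If the sign is negative, exchange $A_h$ with $B_h$ and transpose $F_h$. We may therefore assume $X_h=F_h$.

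Since the rows of $F_h$ are nested, some ranking $\tau_h$ of $A_h\cup B_h$ puts $a$ above $b$ exactly when $(F_h)_{ab}=1$. Let $\tau'_h$ put $A_h$ above $B_h$ and reverse $\tau_h$ within each of the two sets. Together, $\tau_h$ and $\tau'_h$ give margin $2(F_h)_{ab}$ on $A_h\times B_h$, and margin zero within $A_h$ and within $B_h$.

The first voter lists $\tau_1,\dots,\tau_q$ and then the remaining alternatives. The second lists the remaining alternatives in reverse and then $\tau'_q,\dots,\tau'_1$. All other comparisons cancel. ∎

### A.2 Proof of Lemma 2

**Lemma 4 (Scheduling).** *Let $X$ have $m\ge2$ rows, and partition its columns into groups. Give each group a list of $P\le m$ vectors with $0/1$ entries, supported on that group. Suppose each row of $X$ is a sum of at most $T$ listed vectors, using each list position at most once. Then $\operatorname{ch}(X)\le4T+6P\log m$.*

*Proof.* Shift the lists cyclically by independent uniform amounts. In period $i\in[P]$, each group displays the $i$th entry of its shifted list. Fix a row and a period. The number of displayed entries that the row uses is a sum of independent Bernoulli variables, with mean at most $T/P$. By the Chernoff bound, it exceeds $D=2T/P+3\log m$ with probability at most $m^{-3}$. So for some choice of shifts, it is at most $D$ for all rows and periods.

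The contribution of one period is then a sum of at most $D$ matrices, in each of which every row is zero or a single displayed vector. The displayed vectors have disjoint supports, so the columns can be ordered to make each support an interval. An interval is a difference of two initial segments. Each of these matrices is therefore a difference of two chain matrices, and $\operatorname{ch}(X)\le2PD$. ∎

**Lemma 5 (Kashin's Representation).** *There is an absolute integer $K_0$ such that, for every $u\ge1$, some $u\times K_0u$ sign matrix $H$ has the following property. Every $x\in\mathbb R^u$ equals $H\theta$ for some $\theta$ with $\|\theta\|_\infty\le\|x\|_\infty/\sqrt u$.*

*Proof.* This is the standard argument. Draw $H$ with independent uniform signs, and fix a unit vector $y$. By the Paley–Zygmund inequality, each column $h$ satisfies $|\langle h,y\rangle|\ge1/2$ with probability at least $3/16$. By Hoeffding's inequality, $\|H^{\top}y\|_1\ge K_0u/16$ except with probability $e^{-K_0u/128}$.

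With probability at least $1/2$, the operator norm of $H$ is at most $C\sqrt{K_0u}$. In that case $\|H^\top y\|_1\le CK_0u\|y\|_2$ for all $y$. Take a $1/(32C)$-net of the sphere, of size $e^{O(u)}$. For $K_0$ a large constant, a union bound gives an $H$ with
$$\|H^\top y\|_1\ge(K_0/32)\,u\|y\|_2\ge u\|y\|_2\qquad\text{for all }y.$$
The left side is the support function of $H[-1,1]^{K_0u}$. This set therefore contains the Euclidean ball of radius $u$, and hence the cube $[-\sqrt u,\sqrt u]^u$. ∎

*Proof of Lemma 2.* Put $K=\lceil3C_1\rceil+1$. First suppose $a\ge2C_1$. Let $u=\lfloor(a/2C_1)^2\rfloor$, so that $a/\sqrt u\le3C_1$, and take $H$ from Lemma 5. Put $\ell=\lceil(\log_2m)/10\rceil$. Append zero columns to $X$ until their total number is a multiple of $u\ell$; these are deleted at the end. Divide the columns into blocks of size $u$.

Let $x$ be the restriction of one row to one block. Lemma 5 and Fact A give an integer vector $z$ with
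$$\|z\|_\infty\le K,\qquad\|x-Hz\|_\infty\le C_1\sqrt u\le a/2 .$$
Let $Y$ consist of these vectors $Hz$. If instead $a<2C_1$, use the same notation with $u=1$, $H=(1)$ and $z=x$, so that $Y=X$.

It remains to bound $\operatorname{ch}(Y)$. Split $H$ and every $z$ into positive and negative parts, and split each part of $z$ into $K$ vectors with $0/1$ entries. Then $Y$ is a signed sum of $4K$ matrices. In each of them, every row restricted to a block has the form $Gz'$, where $G$ is a fixed $0/1$ matrix with at most $K_0u$ columns and $z'$ is a $0/1$ vector.

Collect the blocks into groups of $\ell$. For each group, each column $g$ of $G$, and each subset of the group's blocks, list the vector that equals $g$ on those blocks and zero elsewhere. A row uses one listed vector for each group and each column of $G$. Since $u\le m^{4/5}$, Lemma 4 applies for large $m$ with
$$P\le K_0u2^\ell\le2K_0m^{9/10},\qquad T\le K_0u\lceil m/(u\ell)\rceil\le2K_0m/\ell .$$
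It gives $\operatorname{ch}(Y)\le Cm/\log m$. ∎

### A.3 Proof of Lemma 3

I first give two deterministic estimates.

**Lemma 6 (Splitting Rows and Columns).** *The entries of any matrix $X$ can be divided between two matrices, $X=X^{\rm row}+X^{\rm col}$, so that every row of $X^{\rm row}$ and every column of $X^{\rm col}$ has Euclidean norm at most $\|X\|_4$.*

*Proof.* Consider a $u\times w$ submatrix with $u\ge w$. By Cauchy–Schwarz, the sum of its squared entries is at most $\sqrt{uw}\,\|X\|_4^2$. So one of its rows has norm at most $\|X\|_4$. Assign that row of the submatrix to $X^{\rm row}$ and delete it. If $w>u$, do the same with a column. Start from $X$ and repeat. ∎

For $y\in\mathbb R^m$ and $U\subseteq[m]$, write $y_U$ for the restriction of $y$ to $U$.

**Lemma 7 (Evenly Spread Sets).** *Let $1/p$ be an integer in $[1,m]$. Suppose $U_1,\dots,U_t\subseteq[m]$ cover each element between $tp/2$ and $2tp$ times, and each pair of distinct elements at most $2tp^2$ times. Write $y=y'+y''$, where $y'$ keeps the $1/p$ coordinates of largest absolute value. Then*
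$$\sum_{r=1}^t\|y_{U_r}\|_2\ge\frac t{12}\left(p\|y'\|_1+\sqrt p\,\|y''\|_2\right).$$

*Proof.* Let $U$ be a uniformly random member of the family. Let $Q$ be the set of coordinates kept by $y'$, and put $N=|U\cap Q|$. For $b\in Q$,
$$\mathbb E[N\mid b\in U]\le1+\frac1p\cdot\frac{2p^2}{p/2}=5 .$$
Also $\|y_U\|_2\ge\sum_{b\in U\cap Q}|y_b|/\sqrt N$. Jensen's inequality gives
$$\mathbb E\|y_U\|_2\ge\frac{p}{2\sqrt5}\|y'\|_1\ge\frac p6\|y'\|_1.\tag{2}$$

It remains to show $\mathbb E\|y_U\|_2\ge\sqrt p\,\|y''\|_2/6$, since averaging this with (2) proves the lemma. We have $\|y''\|_\infty\le p\|y'\|_1$. So if $\sqrt p\,\|y''\|_2\le\|y''\|_\infty$, the claim follows from (2).

Otherwise, let $Z=\|y''_U\|_2^2$. Then $\mathbb EZ\ge p\|y''\|_2^2/2$, and
$$\mathbb EZ^2\le2p^2\|y''\|_2^4+2p\|y''\|_\infty^2\|y''\|_2^2\le4p^2\|y''\|_2^4 .$$
By Hölder's inequality,
$$\mathbb E\sqrt Z\ge\frac{(\mathbb EZ)^{3/2}}{(\mathbb EZ^2)^{1/2}}\ge\frac{\sqrt p\,\|y''\|_2}{4\sqrt2}\ge\frac{\sqrt p\,\|y''\|_2}{6}.\qquad∎$$

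*Proof of Lemma 3.* Put $J=\lceil\log_4m^{1/4}\rceil$, $p_j=4^{-j}$ and $\gamma=1/100$. Thus $m^{-1/4}/4<p_J\le m^{-1/4}$.

**The matrices.** I construct $t$ *row matrices*, indexed by $r$. In matrix $r$, each column receives a word of length $J$ over the ordered alphabet $\mathsf L<\mathsf V<\mathsf R$. Each row $a$ receives signs $\epsilon^{r,a}_1,\dots,\epsilon^{r,a}_{J+1}$. Its first $J$ signs define a word, with $\mathsf R$ for $+1$ and $\mathsf L$ for $-1$.

Let the *cell* $U^{r,a}_j$ be the set of columns whose words agree with that of row $a$ in the first $j$ letters. In particular, $U_0^{r,a}=[m]$. Row $a$ of matrix $r$ is
$$\sum_{j=1}^J\epsilon^{r,a}_j\,\mathbf 1_{U^{r,a}_{j-1}\setminus U^{r,a}_j}\;+\;\epsilon^{r,a}_{J+1}\,\mathbf 1_{U^{r,a}_J}.\tag{3}$$

Its entry is $+1$ on columns whose words lexicographically precede the word of $a$, and $-1$ on those that follow it. It is constant on columns with the same word as $a$. The $+1$ entries of every row thus form an initial segment of one common ordering. The matrix is therefore twice a chain matrix minus the all-ones matrix, and its value of $\operatorname{ch}$ is at most $3$.

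I also construct $t$ *column matrices* in the same way, with rows and columns exchanged. Let $Y$ be the sum of all $2t$ matrices. Then $\operatorname{ch}(Y)\le6t$.

**The invariants.** Letters and signs are fixed one level at a time. Let $X_j$ be $X$ minus the first $j$ terms of (3) in all $2t$ matrices. I maintain the following properties for $0\le j\le J$.

(a) For each row $a$, the cells $U^{1,a}_j,\dots,U^{t,a}_j$ cover each column $(1\pm\frac j{2J})tp_j$ times. They cover each pair of distinct columns at most $(1+\frac j{2J})tp_j^2$ times. The same holds for the column matrices.

(b) $\|X_j\|_4\le\gamma t\sqrt{p_j}$ and $\|X_j\|_\infty\le\gamma tp_j$.

Both hold at $j=0$. Suppose they hold at some $j<J$, and write $p=p_j$.

**Drawing the next level.** In all matrices, draw the next letters independently. Each is $\mathsf V$ with probability $1/2$, and $\mathsf L$ or $\mathsf R$ with probability $1/4$ each. The sign $\epsilon^{r,a}_{j+1}$ will be a randomized function of *only the set of columns that drew $\mathsf V$* in matrix $r$. The extra randomness used for different signs is independent.

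Given the sets of $\mathsf V$'s and the signs, the remaining letters are fair coins. It follows that, for fixed $a$, each $b\in U^{r,a}_j$ stays in $U^{r,a}_{j+1}$ with probability $1/4$, independently over $r$ and $b$. This is true whichever rule chooses the signs.

The new covering numbers in (a) are therefore binomial. Since $tp^2\ge c\sqrt m$, Hoeffding's inequality shows that each required bound fails with probability at most $2\exp(-c\sqrt m/\log^2m)$. There are $O(m^3)$ such bounds. So (a) holds at level $j+1$ with probability $1-o(1)$.

**Cancelling the error in expectation.** Fix a row $a$. Put $\xi^r_b=1$ if column $b$ drew $\mathsf V$ in matrix $r$, and $\xi^r_b=-1$ otherwise. Given $\xi^r$ and the sign, the expectation of the new term of (3) is $\epsilon^{r,a}_{j+1}g^r$, where
$$g^r_b=\frac{3+\xi^r_b}{4}\,\mathbf 1\{b\in U^{r,a}_j\}.$$

As the rules for the signs vary, the vectors $\sum_r\mathbb E[\epsilon^{r,a}_{j+1}g^r]$ form a compact convex set $\mathcal Z_a$. Its support function satisfies
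$$\sum_r\mathbb E|\langle y,g^r\rangle|\;\ge\;\frac14\sum_r\mathbb E\Big|\sum_{b\in U^{r,a}_j}y_b\xi^r_b\Big|\;\ge\;\frac18\sum_r\|y_{U^{r,a}_j}\|_2\;\ge\;\frac t{96}\left(p\|y'\|_1+\sqrt p\,\|y''\|_2\right).$$
The first inequality holds because a shift cannot reduce the expected absolute value of a symmetric variable. The second is Khintchine's inequality. The third is Lemma 7, which applies by (a).

Suppose $\|x\|_\infty\le\gamma tp$ and $\|x\|_2\le\gamma t\sqrt p$. Then $\langle x,y\rangle\le\gamma t(p\|y'\|_1+\sqrt p\,\|y''\|_2)$ for every $y$, so $x\in\mathcal Z_a$.

Split $X_j=X^{\rm row}+X^{\rm col}$ by Lemma 6. By (b), row $a$ of $X^{\rm row}$ belongs to $\mathcal Z_a$. Choose the rules so that the new terms of the row matrices have expected sum $X^{\rm row}$. In the same way, make the new terms of the column matrices have expected sum $X^{\rm col}$. Then $\mathbb EX_{j+1}=0$.

**Bounding the new error.** By (a), each entry of $X_{j+1}$ is a centered sum of at most $4tp$ variables in $[-1,1]$. They come from different matrices and are independent. By (1), $\mathbb E\|X_{j+1}\|_4^4\le112m^2(tp)^2$. Markov's inequality then gives
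$$\|X_{j+1}\|_4\le5\sqrt{mtp}\le\gamma t\sqrt{p_{j+1}}$$
with probability at least $3/4$, where the last step uses $t\ge10^6m$. By (1) and a union bound, with probability $1-o(1)$,
$$\|X_{j+1}\|_\infty\le5\sqrt{tp\log m}.\tag{4}$$
For large $m$ this is at most $\gamma tp_{j+1}$, because $tp\ge m^{3/4}$. Fix an outcome for which (a), (b) and (4) all hold. This completes the induction.

**The last signs.** By (4), $\|X_J\|_\infty\le10\sqrt{tp_J\log m}$. Choose all final signs independently and uniformly. By (a) and (1), for some outcome the last terms of (3) change every entry by at most $5\sqrt{tp_J\log m}$. Hence $X'=X-Y$ satisfies the stated bound. ∎

### A.4 Proof of Proposition 1

We always have $\operatorname{ch}(X)\le\sum|X_{ab}|$, so both parts hold for bounded $m$. Assume $m$ is large.

(i) Apply Lemma 2 with $a=W,W/2,W/4,\dots$. After $\lfloor\log_2W\rfloor+1$ applications, the remainder is an integer matrix with all entries less than $1$ in absolute value, so it is zero.

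(ii) Apply Lemma 3 with $t=\lceil10^6(m+\|X\|_4)\rceil$. Since $t\ge m$, the remainder satisfies
$$\|X'\|_4\le\sqrt m\,\|X'\|_\infty\le15\,t\,m^{-1/8}\sqrt{\log m}\le\frac{t}{4\cdot10^6}.$$
If $t\ge8\cdot10^6m$, the value of $t$ for $X'$ is at most half the value for $X$. Repeat until $t<8\cdot10^6m$, and then apply Lemma 3 once more. The total cost is $O(\|X\|_4+m)$, because the values of $t$ decrease geometrically. The final remainder has entries at most $Cm^{3/8}\sqrt{\log m}\le m^{2/5}$ in absolute value. By (i), it costs $O(m)$. ∎

### A.5 Proof of Proposition 2

If $M$ has odd entries, subtract one ranking. This costs one voter and increases $\|M\|_4$ by at most $\sqrt n$. So assume that $M$ is even. Add alternatives with zero margins until $n$ is a power of two. This at most doubles $n$, and the added alternatives can be deleted from the rankings afterwards.

Bisect the alternatives repeatedly into equal halves. A uniformly random bisection of a block separates each of its pairs with probability at least $1/2$. So each bisection can be chosen to cut at least half of the block's total weight $\sum M_{ij}^4$.

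Every pair is separated at exactly one level. At level $j\ge1$, the newly separated pairs form sets $A_h\times B_h$, where all the $A_h$ and $B_h$ are disjoint and have size $m=n/2^j$. The restriction $X_h$ of $M/2$ to $A_h\times B_h$ satisfies $\|X_h\|_4\le2^{-(j-1)/4}\|M\|_4$. By Lemma 1 and Proposition 1(ii), level $j$ is realized by
$$C\left(2^{-j/4}\|M\|_4+2^{-j}n\right)$$
voters. Summing over $j$ proves the proposition. ∎

### A.6 Proof of Theorem 1

**Upper bound.** If $W>n^{1/3}$, then $\log(W+1)/\log n\ge1/3$. Since $\|M\|_4\le W\sqrt n$, Proposition 2 gives the result. It also covers bounded $n$.

Suppose $W\le n^{1/3}$ and $n$ is large. Use the parity reduction and the bisections of A.5. All matrices $X_h$ have entries at most $W$ in absolute value.

At levels with $m\ge n^{5/6}$, we have $W\le m^{2/5}$. By Proposition 1(i) and Lemma 1, these levels together need $O(n\log(W+1)/\log n)$ voters.

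Each remaining level needs $O(W\sqrt m+m)=O(n^{5/6})$ voters by Proposition 1(ii). There are $O(\log n)$ such levels, so their total is $O(n/\log n)$.

**Lower bound.** There are $(W+1)^{\binom n2}$ margin matrices whose off-diagonal entries lie in $[-W,W]$ and have the parity of $W$. Let $N$ be the largest value of $v$ among them. By Remark 1, each is a sum of exactly $N$ sign matrices. Thus $(n!)^N\ge(W+1)^{\binom n2}$, and
$$v(n,W)\ge N\ge\frac{(n-1)\log(W+1)}{2\log n}.$$

Next take $T$ from Fact B. Pairing a fractional representation of $T$ with $T$ itself gives $\binom n2\le Cn^{3/2}v^*(T)$. Hence
$$v(n,W)\ge v^*(WT)=Wv^*(T)\ge cW\sqrt n.\tag{5}$$
Averaging the two lower bounds completes the proof. ∎

### A.7 Proof of Theorem 2

The first inequality is immediate. For the second, assume $M\ne0$. Let $k$ be the least integer that is at least $v^*(M)$ and has the parity of the off-diagonal entries of $M$. Then $1\le k\le v^*(M)+2$.

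By Remark 1, $M/k$ is the mean of $S^\sigma$ under some distribution on rankings. Draw $\sigma_1,\dots,\sigma_k$ independently from it, and put $E=M-\sum_rS^{\sigma_r}$. The matrix $E$ has even entries, so it is a margin matrix. By (1), $\mathbb E\|E\|_4^4\le7n^2k^2$. Some outcome therefore has $\|E\|_4\le2\sqrt{nk}$. By Proposition 2,
$$v(M)\le k+v(E)\le k+C\left(\sqrt{nk}+n\right).$$
The final assertion follows from the inequality of arithmetic and geometric means. ∎

### A.8 Proofs of the Corollaries

By convexity, $\kappa_n=v^*(T')$ for some antisymmetric $T'$ with off-diagonal entries $\pm1$. Apply Proposition 2 to $kT'$, divide by $k$, and let $k\to\infty$. This gives $\kappa_n\le C\sqrt n$. By (5), $\kappa_n\ge c\sqrt n$.

*Corollary 1.* Put $M_{ij}=N(2\rho_{ij}-1)$ for $i\ne j$. This is a margin matrix whose off-diagonal entries have the parity of $N$. By Remark 1, $\rho$ has the form required in (i) exactly when $v^*(M)\le(1-\varepsilon)N$.

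For (i), Theorem 2 gives
$$v(M)\le(1-\varepsilon)N+C\left(\sqrt{nN}+n\right),$$
which is at most $N$ when $N$ is a large enough multiple of $n/\varepsilon^2$. Since $v(M)$ has the parity of $N$, adding opposite pairs gives exactly $N$ voters.

For (ii), let $W=\lfloor N/(2\kappa_n)\rfloor$, so that $W\ge cn^{1/4}$. Every margin matrix with $\|M\|_\infty\le W$ has $v^*(M)\le N/2$. At least
$$W^{\binom n2}\ge n^{(1/8-o(1))n^2}$$
of these matrices have the parity of $N$. There are only $(n!)^N\le n^{n^2/10}$ lists of $N$ rankings, so one of the matrices is not realized.

*Corollary 2.* For (i), the matrix $WT'$ gives $v(n,W)\ge\kappa_nW$. Theorem 2 gives
$$v(n,W)\le\kappa_nW+C\left(\sqrt{n\kappa_nW}+n\right),$$
and $\kappa_nW/n\to\infty$ by assumption. For (ii), apply Theorem 1 to the signed adjacency matrix of the graph multiplied by $2\lceil\sqrt n\rceil$. ∎
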